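\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremH}{Theorem H}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\by}{\mathbf y}
\newcommand{\bT}{\mathbf T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\tr}{\operatorname{tr}}

\title[Gaps between untouchable numbers]{On a problem concerning gaps between untouchable numbers, and on differences of totients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $s(n)=\sigma(n)-n$. A positive integer that is not a value of $s$ is called untouchable, and Guy's collection of unsolved problems asks how large the gaps between untouchable numbers can be. We show that these gaps are unbounded. More strongly, for every $k$ there are $x^{1-o(1)}$ integers $N\le x$ such that all of $N+1,\dots,N+k$ are values of $s$, and the same holds for $n-\varphi(n)$. We also show that every positive even integer is a difference of two totients infinitely often, which Ford and Konyagin had obtained under the generalized Elliott--Halberstam conjecture. These results follow from a local-global principle for simultaneous representations by products of two linear forms in primes. The only non-classical input is a recent bilinear estimate of Hughes.
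\end{abstract}

\maketitle

\section{Introduction and background}

For a positive integer $n$, put
\[
s(n)=\sigma(n)-n\qquad\text{and}\qquad s_\varphi(n)=n-\varphi(n).
\]
Positive integers outside the range of $s$ are called \emph{untouchable}, and those outside the range of $s_\varphi$ are called \emph{noncototients}. Erd\H{o}s \cite{Erdos} proved that the untouchable numbers have positive lower density, and Chen and Zhao \cite{CZ} proved that this density is at least $0.06$. Pollack and Pomerance \cite{PP} conjecture that the density exists and is about $0.17$. Almost all odd numbers are values of $s$, and Luca and Pomerance \cite{LP} proved that a positive proportion of even numbers are values as well. None of these results yields long runs of consecutive values, and Guy \cite[Problem B10]{Guy} asks how large the gaps between untouchable numbers can be. We prove that they can be arbitrarily large. In fact, for each fixed $k$,
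\[
\bigl|\{N\le x:\ N+1,\dots,N+k\in s(\mathbb N)\}\bigr|=x^{1-o(1)}
\]
(Theorem~\ref{thm:runs}). The same holds for $s_\varphi$. So the noncototients, of which there are infinitely many by Browkin and Schinzel \cite{BS}, also have unbounded gaps.

The method settles a second problem. Ford and Konyagin \cite{FK} studied the set of positive integers $d$ for which $\varphi(a)-\varphi(b)=d$ has infinitely many solutions. They proved that its least element is at most $154$, and that the generalized Elliott--Halberstam conjecture would place every positive even integer in it. We prove the latter conclusion without that conjecture (Theorem~\ref{thm:totients}). In particular, infinitely many pairs of totients differ by $2$.

Both results are deduced from Theorem~\ref{thm:main}, a local-global principle for systems
\begin{equation}\label{eq:system}
h_0(N)=p_0,\qquad h_j(N)=f_j(p_j)\,g_j(q_j)\quad(1\le j\le k),
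\end{equation}
where the $h_i,f_j,g_j$ are linear polynomials and the $p_i,q_j$ are to be prime. To pass the parity barrier we use an estimate from a recent preprint of Hughes \cite{Hughes}, stated as Theorem H below. It builds on work of L\"u, Wang and Wu \cite{LWW} and of OpenAI \cite{OpenAI}. It concerns a single linear form in a prime, tested against weights that factor over a bounded number of small primes. Our work consists in passing from such weights to a second prime, and from one equation to many.

\subsection{Brief outline}
For fixed $m$, the equation $s(mpq)=N$ is linear in each of $p$ and $q$, and it factors as
\[
s(m)N+m\sigma(m)=\bigl(s(m)p+\sigma(m)\bigr)\bigl(s(m)q+\sigma(m)\bigr).
\]
Pollack, Pomerance and Thompson \cite{PPT} used this factorization, together with highly divisible integers, to construct large fibers of $s$. Here it reduces the problem of runs to a system \eqref{eq:system}.

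We choose $N$ so that each $h_j(N)$ has the form $c_jrTt$, where $c_j$ is a constant and $T$ is a product of many small random primes. We then count the divisors $d$ of $T$, of a prescribed shape, for which $c_jrT/d=f_j(p)$ and $dt=g_j(q)$. The main step, Lemma~\ref{lem:variance}, shows that this count barely changes in mean square if we ask only that $q$ have no small prime factor.

That step has two parts. A spectral decomposition reduces the sparse problem to a small number of square-integrable pieces. This uses a pseudorandom majorant, in the spirit of Green--Tao \cite{GT} and Conlon--Fox--Zhao \cite{CFZ}. The symmetry among the prime factors of $T$ then removes everything except the product weights covered by Theorem H. This argument is related to K\'atai's orthogonality criterion \cite{Katai} and to finite de Finetti theorems.

Finally, Linnik's dispersion method, applied in $r$ and $t$, shows that the conditions imposed by the other equations do not disturb this estimate. What remains is a main term, which the sieve bounds from below.

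\section{Preliminaries}

Throughout, $x$ is large and $L=\log x$. The letter $\ell$ denotes a prime. Implied constants may depend on all data that are fixed before $x\to\infty$. We write $F\lesssim G$ if $F\ll(\log L)^{C}G$ for some constant $C$. An integer is \emph{$w$-rough} if it has no prime factor $\ell\le w$. We put $\Lambda'(n)=\log n$ for prime $n$ and $\Lambda'(n)=0$ otherwise, and
\[
\Lambda_w(n)=\ind_{n\text{ is $w$-rough}}\prod_{\ell\le w}\Bigl(1-\frac1\ell\Bigr)^{-1}.
\]
A real symmetric kernel $\Gamma$ on a finite probability space acts by $(\Gamma a)(u)=\E_{u'}\Gamma(u,u')a(u')$. Its norm $\|\Gamma\|_2^2=\E_{u,u'}\Gamma(u,u')^2$ is the sum of the squares of its eigenvalues.

We use the \emph{fundamental lemma of the sieve} \cite[Lemma 6.3]{IK} in the following form. Fix $\kappa\ge1$, and consider a finite weighted set. To each of some primes $\ell$ with $\kappa+2<\ell\le z$, attach a subset of excluded elements. Suppose that, for each squarefree product $e$ of these primes, the elements excluded by every $\ell\mid e$ have weight $X\rho(e)+\mathcal R(e)$, where $\rho$ is multiplicative and $0\le\rho(\ell)\le\kappa/(\ell-1)$. Then, for $E\ge z$, the elements excluded by no prime have weight
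\begin{equation}\label{eq:FL}
X\prod_\ell(1-\rho(\ell))\Bigl(1+O_\kappa\Bigl(\exp\Bigl(-\frac{\log E}{\log z}\Bigr)\Bigr)\Bigr)+O\Bigl(\sum_{e\le E}|\mathcal R(e)|\Bigr).
\end{equation}

We also use the Brun--Titchmarsh inequality and the following form of the \emph{prime number theorem for progressions}. If $\exp(L^{1/8})\le P\le x$, then there is a positive integer $\ff=\ff(P)\le P$ such that
\begin{equation}\label{eq:PNT}
\sum_{\substack{Y<p\le2Y\\ p\equiv a\bmod n}}\Lambda'(p)=\frac{Y}{\varphi(n)}\Bigl(1+O\bigl(L^{-1}+\ind_{\ff>L,\ \ff\mid n}\bigr)\Bigr)
\end{equation}
whenever $n\le P$, $\gcd(a,n)=1$ and $\log Y\ge L^{1/20}(\log P)^2$.

To see this, recall from \cite[Chapter 11]{MV} that the left side equals $Y/\varphi(n)$ up to $O(Y\exp(-c\sqrt{\log Y}))$ and a possible term $O(Y^{\beta}/\varphi(n))$ from an exceptional zero $\beta$. By Page's theorem, $1-\beta\gg1/\log P$ for all but at most one primitive character of conductor at most $P$. Let $\ff$ be the conductor of that character, or $1$ if there is none. If $\ff\le L$, then Siegel's theorem gives $1-\beta\gg L^{-1/10}$, and the exceptional term is again negligible.

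To state Hughes's estimate, put
\[
\mathcal P_i(X)=\bigl\{\ell:\ 16^{i-1}(\log X)^{1/20}<\log\ell\le2\cdot16^{i-1}(\log X)^{1/20}\bigr\}.
\]

\begin{theoremH}[Hughes]
For every $A>0$ there are positive integers $K$ and $B$ with the following property. For fixed integers $U\ge1$ and $V\ne0$,
\[
\sum_{X<n\le2X}\bigl(\Lambda(n)-\Lambda_w(n)\bigr)
\sum_{\substack{\ell_1\cdots\ell_Kh=Un+V\\ \ell_i\in\mathcal P_i(X)}}\xi_1(\ell_1)\cdots\xi_K(\ell_K)\,\xi_0(h)\ll\frac{X}{(\log X)^{A}},
\]
uniformly for functions $\xi_0,\dots,\xi_K$ of modulus at most $1$ and for $(\log X)^B\le w\le\exp((\log X)^{19/20})$.
\end{theoremH}

This is the second estimate in \cite[(2.2)]{Hughes}. In the notation used there, we have taken $c=2$, $\vartheta=1/4$, $\kappa=1/20$, the standard start, and the first $K$ bands. The case $U=1$ is \cite[Theorem 12]{Hughes}.

\section{Main construction}

Fix $k\ge1$, $0<\varepsilon<1/4$, and linear polynomials
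\[
h_i(X)=a_iX+b_i\quad(0\le i\le k),\qquad f_j(X),\ g_j(X)\quad(1\le j\le k)
\]
with integer coefficients and positive leading coefficients. We assume that
\begin{equation}\label{eq:nondeg}
\text{no two of the $h_i$ are proportional, and $f_j(0)g_j(0)\ne0$ for all $j$.}
\end{equation}
Fix also positive integers $c_1,\dots,c_k$, which will be specified in the proof of Theorem~\ref{thm:main}. Let $J=120$, take $K$ and $B$ from Theorem H with $A=J+2$, and put
\[
w=L^{B+k+30},\quad z=\exp\Bigl(\frac{L}{(\log L)^2}\Bigr),\quad Z=\lfloor L^{1/20}\rfloor,\quad R=\exp(L^{2/5}).
\]
For $1\le i\le K+J$, let
\[
\mathcal C_i=\{\ell:\ 1.2\cdot16^{i-1}L^{1/20}<\log\ell\le1.8\cdot16^{i-1}L^{1/20}\}.
\]
These sets are disjoint, and $\mathcal C_i\subset\mathcal P_i(X)$ for $x^{1/3}\le X\le x^2$. Give $\mathcal C_i$ the probability measure proportional to $1/\ell$. By Mertens' theorem, each $\ell\in\mathcal C_i$ has probability $\asymp1/\ell$, and this probability is at most $\exp(-L^{1/20})$.

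We use three independent random objects:
\begin{itemize}
\item an array $\bT=(\ell_{i,y})$, with $1\le i\le K+J$ and $1\le y\le Z$, of independent primes $\ell_{i,y}\in\mathcal C_i$, whose product we denote by $T$;
\item an integer $r$, uniform among the $w$-rough integers in $(R,3R]$;
\item an integer $t\in(x^{1/2},x]$, with probability proportional to $1/t$.
\end{itemize}
There are $\asymp R/\log w$ possible values of $r$, by \eqref{eq:FL}. Thus $T\le\exp(O(L^{1/10}))$, and for all $n\ge1$ and all $a$,
\begin{equation}\label{eq:classes}
\Prob(r\equiv a\bmod n)\lesssim\frac1n+\frac1R,\qquad
\Prob(t\equiv a\bmod n)=\frac1n+O(x^{-1/2}).
\end{equation}

A \emph{selection} is a vector $\by\in\{1,\dots,Z\}^{K+J}$, and $\E_\by$ denotes the uniform average over selections. Put
\[
v_\by=\prod_{i\le K}\ell_{i,y_i},\qquad u_\by=\prod_{i>K}\ell_{i,y_i},\qquad d_\by=v_\by u_\by .
\]
Without subscripts, $v$ and $u$ denote independent random variables with the laws of $v_\by$ and $u_\by$. For independent selections $\by,\by'$, a row-by-row comparison gives
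\begin{equation}\label{eq:coincide}
\Prob(u_{\by'}=u_\by\mid \by,u_\by)\le\bigl(Z^{-1}+\exp(-L^{1/20})\bigr)^J\ll L^{-6}.
\end{equation}

For positive integers $m$ and $n$, define
\[
\alpha_j(m)=\Lambda'(n)\ \text{ if } c_jm=f_j(n),\qquad
\beta_j(g_j(n))=\Lambda'(n),\qquad\beta_j^\sharp(g_j(n))=\Lambda_w(n).
\]
These functions vanish at all other arguments. Put $\gamma_j=\beta_j-\beta_j^\sharp$ and
\begin{gather*}
F_j=\E_\by\,\alpha_j(rT/d_\by)\beta_j(d_\by t),\qquad
G_j=\E_\by\,\alpha_j(rT/d_\by)\beta^\sharp_j(d_\by t),\\
D_j=F_j-G_j=\E_\by\,\alpha_j(rT/d_\by)\gamma_j(d_\by t).
\end{gather*}
If $F_j>0$, then $c_jrTt=f_j(p)g_j(q)$ for some primes $p,q$ with $L<p<q$. We drop the index $j$ when only one equation is involved.

\begin{lemma}\label{lem:moduli}
For $1\le n\le x$ we have $\Prob(\gcd(rT,n)>1)\ll L^2/w$. For $1\le n\le R^{2k}$ we have $\E\gcd(rT,n)\le R^{o(1)}$.
\end{lemma}

\begin{proof}
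The integer $rT$ is $w$-rough. For $\ell>w$ we have $\Prob(\ell\mid r)\lesssim1/\ell$ and $\Prob(\ell\mid T)\ll Z/\ell$. Since $n$ has at most $L$ distinct prime factors, the first bound follows. For the second, use $T=R^{o(1)}$ and
\[
\E\gcd(r,n)\le\sum_{e\mid n}e\,\Prob(e\mid r)\lesssim\sum_{e\mid n}1=R^{o(1)}.\qedhere
\]
\end{proof}

\subsection{Sieve estimates}
Define
\[
\nu(n)=\prod_{w<\ell\le z}\Bigl(1-\frac1\ell\Bigr)^{-1}\ind_{\ell\nmid n}.
\]
Its nonzero value is $\asymp L/(\log L)^3$. In particular $\nu\le L$.

\begin{lemma}\label{lem:majorant}
Fix an integer $b\ne0$ and $\kappa\in\{1,2,3\}$. Let $m_1,\dots,m_\kappa\le x$ be distinct positive integers, let $Q\le x^{1/10}$ be $w$-rough, and let $a\in\mathbb Z$. Then
\[
Q\,\E_t\,\ind_{t\equiv a\bmod Q}\prod_{i\le\kappa}\nu(m_it+b)\le1+O(L^{-20}).
\]
If every $m_ia+b$ is coprime to $Q$, then the left side equals $1+O(L^{-20})$.
\end{lemma}

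\begin{proof}
If a prime in $(w,z]$ divides both $Q$ and some $m_ia+b$, then the left side is zero. Otherwise the primes dividing $Q$ impose no condition, and we sieve by the remaining primes in $(w,z]$.

None of these primes divides $b$, so each excludes at most $\kappa$ classes of $t$. It excludes exactly $\kappa$ classes unless it divides some $m_i$ or some $m_i-m_{i'}$ with $i\ne i'$. Hence all but $O(L)$ primes in $(w,z]$ exclude exactly $\kappa$ classes, and the Euler product in \eqref{eq:FL} is
\[
(1+O(L/w))\prod_{w<\ell\le z}(1-1/\ell)^{\kappa}.
\]
Take $E=x^{1/10}$. The relative error in \eqref{eq:FL} is $O(\exp(-(\log L)^2/10))$. By \eqref{eq:classes}, the remainders contribute $\ll QL^3E^{1+o(1)}x^{-1/2}\ll x^{-1/4}$.
\end{proof}

Put $\tilde\nu(n)=\frac12\bigl(1+\nu(n-g(0))\bigr)$. Expanding the product and applying Lemma~\ref{lem:majorant} with $Q=1$, we obtain
\begin{equation}\label{eq:three}
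\E_t\prod_{i\le\kappa}\tilde\nu(m_it)=1+O(L^{-20})
\end{equation}
for $\kappa\le3$ and distinct positive integers $m_i\le x$.

\begin{lemma}\label{lem:pairs}
For distinct positive integers $e,e'\le\exp(L^{1/5})$, we have
\begin{gather*}
0\le\alpha(re)\le L,\qquad|\gamma(et)|\le2L,\qquad|\gamma(et)|\lesssim\tilde\nu(et),\\
\E_r\,\alpha(re)\alpha(re')\lesssim1,\qquad\E_t\,|\gamma(et)\gamma(e't)|\lesssim1 .
\end{gather*}
\end{lemma}

\begin{proof}
The first two bounds are clear. We have $\beta^\sharp\ll\log w\lesssim1$. If $et=g(q)$ with $q$ prime, then $q>z$. Thus $et-g(0)$, a fixed multiple of $q$, has no prime factor in $(w,z]$, and $\beta(et)\lesssim\nu(et-g(0))$. This proves the third bound. The last bound then follows from \eqref{eq:three}.

Write $f(X)=UX+V$ and $n=cUVee'(e-e')$, where $c=c_j$. If $\alpha(re)\alpha(re')\ne0$, then $r$ avoids two classes modulo every prime $\ell\nmid n$ with $4<\ell\le R^{1/10}$. By \eqref{eq:FL}, the number of such $r\le3R$ is
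\[
\ll\Bigl(\frac{|n|}{\varphi(|n|)}\Bigr)^2\frac{R}{(\log R)^2}\lesssim\frac R{(\log R)^2}.
\]
Since $\alpha(re),\alpha(re')\ll\log R$, the fourth bound follows.
\end{proof}

\begin{lemma}\label{lem:primes}
Fix $\kappa\ge1$ and a positive integer $W$ divisible by all primes up to $\kappa+2$. Let $P$ and $Y$ be as in \eqref{eq:PNT}. Let $Q\le P^{1/2}$ be $w$-rough and coprime to $\ff(P)$, and let $\gcd(a,WQ)=1$. For each $\ell\le w$ with $\ell\nmid W$, let $\Omega_\ell$ be a set of at most $\kappa$ classes modulo $\ell$. Then
\[
\sum_{\substack{Y<p\le2Y,\ p\equiv a\bmod WQ\\ p\bmod\ell\,\notin\,\Omega_\ell\ \text{for all such }\ell}}\Lambda'(p)\gg\frac{Y}{Q(\log w)^{\kappa}} .
\]
\end{lemma}

\begin{proof}
Since $Y>w$, we may remove the zero class from each $\Omega_\ell$. Apply \eqref{eq:FL} with sifting limit $w$, with $X=Y/\varphi(WQ)$, with $\rho(\ell)=|\Omega_\ell|/(\ell-1)$, and with $E=\exp((\log L)^2)$. The main term is $\gg X(\log w)^{-\kappa}$.

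Let $\omega(e)$ count the prime factors of $e$. Since $WQE\le P$, \eqref{eq:PNT} bounds the sum of the remainders by
\[
\ll X\sum_{e}\frac{\kappa^{\omega(e)}}{\varphi(e)}\bigl(L^{-1}+\ind_{\ff>L,\ \ff\mid We}\bigr),
\]
where $e$ runs over squarefree products of primes up to $w$. If $\ff>L$ and $\ff\mid We$, then $e$ is a multiple of $\ff/\gcd(\ff,W)\gg L$. The sum of the remainders is therefore $\ll X(\log w)^{\kappa}L^{-1/2}$, which is negligible.
\end{proof}

\subsection{Averaging over the divisors of $T$}
A \emph{product weight} is a function of $v=\ell_1\cdots\ell_K$ of the form $\xi(v)=\xi_1(\ell_1)\cdots\xi_K(\ell_K)$, with the $\xi_i$ real and $|\xi_i|\le1$. The following lemma is our only use of Theorem H.

\begin{lemma}\label{lem:product}
Uniformly for product weights $\xi$, we have
\[
\E_{u,t}\bigl|\E_v\,\xi(v)\gamma(vut)\bigr|\ll L^{-2}.
\]
\end{lemma}

\begin{proof}
The product $h=ut$ lies in $(x^{1/2},x^{3/2}]$. A given $h$ has at most $L^J$ factorizations of this form, so $\Prob(ut=h)\ll L^{J-1}/h$. The probability of a given $v$ is $C/v$, with $C\asymp1$ independent of $v$. Choose signs $\xi_0(h)$, supported on $(x^{1/2},x^{3/2}]$, to remove the absolute values. The left side is then
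\begin{equation}\label{eq:dual}
\ll L^{J-1}\sum_n\frac{\Lambda'(n)-\Lambda_w(n)}{g(n)}\,\mathfrak F(g(n)),\qquad
\mathfrak F(m)=\sum_{vh=m}\xi(v)\xi_0(h).
\end{equation}
Only $x^{2/5}<n<x^2$ contribute. Since $|\mathfrak F|\le L^K$, replacing $\Lambda'$ by $\Lambda$ costs $O(x^{-1/10})$.

Extend each $\xi_i$ with $i\ge1$ by zero outside $\mathcal C_i$. For $Y\le x^2$, split $(0,Y]$ into the intervals $(2^{-m-1}Y,2^{-m}Y]$. Theorem H applies to each such interval that meets $(x^{2/5},x^2)$. It gives
\[
\sum_{n\le Y}(\Lambda(n)-\Lambda_w(n))\,\mathfrak F(g(n))\ll YL^{-J-2}.
\]
By partial summation, the sum in \eqref{eq:dual} is $O(L^{-J-1})$.
\end{proof}

The next lemma shows that averaging over selections removes everything except product weights. It involves only the first $K$ rows of $\bT$, and we let $T'$ denote the product of their entries.

\begin{lemma}\label{lem:symmetry}
Let $H\ge1$, $0<\eta<1$ and $\Delta>0$. Let $\psi(v,t)$ be a real function such that $\E_t\psi(v,t)^2\le H$ for every $v$, and
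\[
\E_t|\E_v\,\xi(v)\psi(v,t)|^2\le\Delta
\]
for every product weight $\xi$. Let $\Xi$ be a random variable independent of $t$ and of the first $K$ rows, and put $A_\by=A(T'/v_\by,\Xi)$ for a real function $A$. Write $\|A\|_2$ for the common value of $(\E A_\by^2)^{1/2}$. Then
\[
\bigl\|\E_\by A_\by\psi(v_\by,t)\bigr\|_2\le\|A\|_2\Bigl(K\bigl(H/Z+\eta\bigr)^{1/2}+(H/\eta)^{3K/2}\Delta^{1/2}\Bigr).
\]
\end{lemma}

\begin{proof}
Regard $\psi$ as a function on $\mathcal C_1\times\dots\times\mathcal C_K$ and of $t$. For a real function $\phi$ on this space, put
\[
\rho_i^\phi(\ell,\ell')=\E\,\phi(\dots,\ell,\dots)\phi(\dots,\ell',\dots),
\]
where $\ell$ and $\ell'$ occupy the $i$th place and all other variables are shared and averaged. This kernel is positive semidefinite.

Let $\Pi_i$ be the orthogonal projection, in the $i$th variable, onto the eigenspaces of $\rho_i^\psi$ with eigenvalue greater than $\eta$. Since $|\rho_i^\psi|\le H$, the rank of $\Pi_i$ is at most $H/\eta$. By the eigenvalue equation, the corresponding normalized eigenfunctions are bounded by $H/\eta$. Write
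\[
\psi=\psi_0+\psi_1+\dots+\psi_K,\quad\psi_0=\Pi_1\cdots\Pi_K\psi,\quad\psi_i=\Pi_1\cdots\Pi_{i-1}(1-\Pi_i)\psi .
\]
Expanding $\psi_0$ in products of eigenfunctions gives $\|\psi_0\|_2^2\le(H/\eta)^{3K}\Delta$. For each $\by$, the variable $A_\by$ is independent of $(v_\by,t)$. By Minkowski's inequality, $\psi_0$ therefore contributes at most $\|A\|_2\|\psi_0\|_2$.

Now let $i\ge1$. Projections in the other variables are contractions, so $\|\psi_i\|_2^2\le H$ and $\rho_i^{\psi_i}$ has operator norm at most $\eta$. By Minkowski's inequality we may fix all coordinates of $\by$ except $y=y_i$. Square, and expand as an average over $y$ and $y'$. The terms with $y=y'$ contribute at most $\|A\|_2^2H/Z$.

For $y\ne y'$, put $\ell=\ell_{i,y}$ and $\ell'=\ell_{i,y'}$. Condition on $\Xi$ and on all entries of the first $K$ rows that belong to neither selection. Then $A_\by=a(\ell')$ and $A_{\by'}=a(\ell)$ for one and the same function $a$. The conditional expectation of this term is
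\[
\E_{\ell,\ell'}\,a(\ell')a(\ell)\rho_i^{\psi_i}(\ell,\ell')\le\eta\,\E_\ell\,a(\ell)^2 .
\]
Hence $\psi_i$ contributes at most $\|A\|_2(H/Z+\eta)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:variance}
With $\delta=1/(600K)$, we have $\E_{r,\bT,t}\,D^2\lesssim L^{-\delta}$.
\end{lemma}

\begin{proof}
Put $\eta=L^{-1/(20K)}$ and $\tau=\eta^{1/5}$, so that $1/Z\ll\eta$. Consider the positive semidefinite kernel
\[
\Gamma(u,u')=\E_{v,t}\,\gamma(vut)\gamma(vu't).
\]
By Lemma~\ref{lem:pairs}, $|\Gamma|\ll L^2$ everywhere and $|\Gamma|\lesssim1$ off the diagonal. The diagonal has probability at most $\exp(-L^{1/20})$, so $\|\Gamma\|_2\lesssim1$.

Let $\lambda_1,\dots,\lambda_M$ be the eigenvalues greater than $\tau$, with real orthonormal eigenfunctions $\zeta_1,\dots,\zeta_M$. Then $M\lesssim\tau^{-2}$ and $\sum_n\lambda_n\lesssim\tau^{-1}$. Define
\begin{gather*}
\psi_n(v,t)=\E_u\,\zeta_n(u)\gamma(vut),\qquad
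\gamma'(v,u,t)=\gamma(vut)-\sum_{n\le M}\zeta_n(u)\psi_n(v,t),\\
\Gamma'(u,u')=\E_{v,t}\,\gamma'(v,u,t)\gamma'(v,u',t)=\Gamma(u,u')-\sum_{n\le M}\lambda_n\zeta_n(u)\zeta_n(u').
\end{gather*}
The kernel $\Gamma'$ is positive semidefinite, with eigenvalues at most $\tau$. It satisfies $\|\Gamma'\|_2\lesssim1$. Its diagonal is at most that of $\Gamma$, so $|\Gamma'|\ll L^2$ everywhere. We have $D=D'+\sum_{n\le M}D^{(n)}$, where
\[
D'=\E_\by\,\alpha(rT/d_\by)\gamma'(v_\by,u_\by,t),\qquad
D^{(n)}=\E_\by\,\alpha(rT/d_\by)\zeta_n(u_\by)\psi_n(v_\by,t).
\]

\emph{Step 1: the kernel $\Gamma'$ is small.} We have
\[
\|\Gamma'\|_2^2=\tr(\Gamma'\Gamma)=\E_{v,t}\E_{u,u'}\,\Gamma'(u,u')\gamma(vut)\gamma(vu't).
\]
For fixed $v$ and $t$, let $\mathsf M$ be the positive semidefinite kernel
\[
\mathsf M(u,u')=\tilde\nu(vut)^{1/2}\,\Gamma'(u,u')\,\tilde\nu(vu't)^{1/2}.
\]
Its operator norm is at most $(\tr\mathsf M^3)^{1/3}$. Also $\E_u\,\gamma(vut)^2/\tilde\nu(vut)\lesssim\E_u\tilde\nu(vut)$, by Lemma~\ref{lem:pairs}. H\"older's inequality now gives
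\[
\|\Gamma'\|_2^2\lesssim\Bigl(\E_{v,t}\bigl(\E_u\tilde\nu(vut)\bigr)^2\Bigr)^{1/2}\bigl(\E_{v,t}\tr\mathsf M^3\bigr)^{1/3}.
\]
In the averages over $u$ below and in the first factor, coincident variables have probability $O(\exp(-L^{1/20}))$ and are negligible. By \eqref{eq:three}, the first factor is $O(1)$, and
\begin{align*}
\E_{v,t}\tr\mathsf M^3&=\E_{u_1,u_2,u_3}\Gamma'(u_1,u_2)\Gamma'(u_2,u_3)\Gamma'(u_3,u_1)\,\E_{v,t}\prod_{i\le3}\tilde\nu(vu_it)\\
&=\tr(\Gamma')^3+O(L^{-14})\lesssim\tau .
\end{align*}
Thus $\|\Gamma'\|_2\lesssim\tau^{1/6}$.

\emph{Step 2: the term $D'$.} By Minkowski's inequality we may fix $y_1,\dots,y_K$, and with them $v=v_\by$. The factor $\alpha(rT/d_\by)$ is independent of $(v,t)$. Square, and average first over $(v,t)$ and over $r$. Using Lemma~\ref{lem:pairs} and \eqref{eq:coincide}, we get
\[
\E(D')^2\lesssim\E_{\by,\by'}\E_\bT\,\ind_{u_\by\ne u_{\by'}}|\Gamma'(u_\by,u_{\by'})|+L^4\cdot L^{-6}.
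\]
If $\by$ and $\by'$ differ in each of the last $J$ coordinates, then $u_\by$ and $u_{\by'}$ are independent, and the inner expectation is at most $\|\Gamma'\|_2$. The other pairs form a proportion at most $J/Z$. For those pairs, the formula for $\Gamma'$ and the Cauchy--Schwarz inequality bound the inner expectation by $\lesssim1+\sum_n\lambda_n\lesssim\tau^{-1}$. Hence
\[
\E(D')^2\lesssim\tau^{1/6}+(Z\tau)^{-1}+L^{-2}\ll\eta^{1/30}.
\]

\emph{Step 3: the terms $D^{(n)}$.} We apply Lemma~\ref{lem:symmetry} with $\psi=\psi_n$, with $\Xi$ consisting of $r$ and the last $J$ rows, and with
\[
A_\by=\E_{y_{K+1},\dots,y_{K+J}}\,\alpha(rT/d_\by)\zeta_n(u_\by).
\]
Squaring and averaging over $r$, we find from Lemma~\ref{lem:pairs} and \eqref{eq:coincide} that
\[
\|A\|_2^2\lesssim\E\,|\zeta_n(u_\by)\zeta_n(u_{\by'})|+L^2\,\E\,\ind_{u_\by=u_{\by'}}\zeta_n(u_\by)^2\ll1 .
\]
Similarly, for every $v$,
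\[
\E_t\psi_n(v,t)^2=\E_{u,u'}\zeta_n(u)\zeta_n(u')\,\E_t\gamma(vut)\gamma(vu't)\lesssim1,
\]
so we may take $H\lesssim1$. By the Cauchy--Schwarz inequality in $u$, the bound $|\gamma|\le2L$, and Lemma~\ref{lem:product},
\[
\E_t|\E_v\xi(v)\psi_n(v,t)|^2\le\E_{u,t}|\E_v\xi(v)\gamma(vut)|^2\ll L^{-1},
\]
so we may take $\Delta\ll L^{-1}$. Therefore
\[
\|D^{(n)}\|_2\lesssim\eta^{1/2}+\eta^{-3K/2}L^{-1/2}\ll\eta^{1/2}.
\]
The sum over $n\le M$ has norm $\lesssim\tau^{-2}\eta^{1/2}=\eta^{1/10}$. Together with Step 2, this gives $\E D^2\lesssim\eta^{1/30}=L^{-\delta}$.
\end{proof}

\subsection{Several equations at once}
Let $(r_j,\bT_j)$, for $1\le j\le k$, be independent copies of $(r,\bT)$, and put $Q_j=r_jT_j$. For a function $\Phi$ of these variables and of $N$, define
\begin{equation}\label{eq:bracket}
\langle\Phi\rangle=\E\sum_{x^{1-\varepsilon}<N\le x}\frac{\Lambda'(h_0(N))}{NL}\Bigl(\prod_{j=1}^kQ_j\ind_{c_jQ_j\mid h_j(N)}\Bigr)\Phi .
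\end{equation}
Inside these brackets, $F_j$, $G_j$ and $D_j$ are evaluated at $(r_j,\bT_j,t_j)$, where $t_j=h_j(N)/(c_jQ_j)$. Since $R<Q_j\le R^2$, we have $t_j\in(x^{1/2},x]$.

\begin{lemma}\label{lem:joint}
For each $j$, we have $\langle D_j^2\rangle\lesssim L^{-\delta}$.
\end{lemma}

\begin{proof}
Put $H_i(n)=a_in+a_jb_i-a_ib_j$ for $0\le i\le k$. Then $H_i(h_j(N))=a_jh_i(N)$ and $H_j(n)=a_jn$. By \eqref{eq:nondeg}, no two of the $H_i$ are proportional. Hence no prime $\ell>w$ divides two of $H_0(n),\dots,H_k(n)$. Let $I=\{1,\dots,k\}\setminus\{j\}$ and
\[
\mu(n)=\nu(H_0(n))\ \E\prod_{i\in I}Q_i\ind_{Q_i\mid H_i(n)} .
\]
In \eqref{eq:bracket} we have $\Lambda'(h_0(N))\lesssim\nu(a_jh_0(N))$ and $Q_j/N\ll1/t_j$. Change variables from $N$ to $t_j$, and extend the sum by positivity. This gives
\[
\langle D_j^2\rangle\lesssim\E_{r,\bT,t}\,\mu(c_jrTt)\,D_j^2 .
\]
By Lemma~\ref{lem:variance}, it suffices to show that replacing $\mu$ by $1$ costs $O(L^{-1})$.

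Fix $\bT$ and expand $D_j^2$ as an average over two selections. Each term has the form $\phi(r)\psi(t)$, with $0\le\phi\le L^2$ and $|\psi|\ll L^2$. Let $r'$ be an independent copy of $r$, and put $m=c_jrT$ and $m'=c_jr'T$. The Cauchy--Schwarz inequality in $t$ gives
\begin{align*}
\bigl|\E_{r,t}(\mu(mt)-1)\phi(r)\psi(t)\bigr|^2
&\ll L^4\,\E_{r,r'}\phi(r)\phi(r')\,\E_t(\mu(mt)-1)(\mu(m't)-1)\\
&\le L^8(\Sigma_1+2\Sigma_2),
\end{align*}
where, with $X_+=\max(X,0)$,
\[
\Sigma_1=\E_{r,r'}\bigl(\E_t\mu(mt)\mu(m't)-1\bigr)_+,\qquad\Sigma_2=\E_r\bigl(1-\E_t\mu(mt)\bigr)_+ .
\]
It remains to show that $\Sigma_1,\Sigma_2\ll L^{-10}$. Put $Q=\prod_{i\in I}Q_i$.

By Lemma~\ref{lem:moduli}, with probability $1-O(L^2/w)$ the $Q_i$ with $i\in I$ are pairwise coprime and coprime to $m$. In that case the conditions $Q_i\mid H_i(mt)$ define one class of $t$ modulo $Q$, and $H_0(mt)$ is coprime to $Q$ on this class. Since $H_0(0)\ne0$, Lemma~\ref{lem:majorant} gives $\E_t\mu(mt)\ge1-O(L^{-20})$. Thus $\Sigma_2\ll L^{-20}$.

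For $\Sigma_1$, write $\mu(m't)$ using independent copies $Q_i'$ of the $Q_i$, with product $Q'$. Put $Q^*=\gcd(Q,Q')$. Suppose that the conditions $Q_i\mid H_i(mt)$ and $Q_i'\mid H_i(m't)$, for $i\in I$, have a common solution. Then they are equivalent to
\[
mt\equiv a\pmod Q,\qquad m't\equiv a'\pmod{Q'},
\]
where $a$ and $a'$ are reduced classes depending only on the $Q_i$ and the $Q_i'$. They define one class of $t$ modulo $QQ'/Q^*$, and they force
\begin{equation}\label{eq:compat}
r'a\equiv ra'\pmod{Q^*}.
\end{equation}
If $Q^*=1$ and $r\ne r'$, then Lemma~\ref{lem:majorant} bounds the contribution of these moduli to $\E_t\mu(mt)\mu(m't)$ by $1+O(L^{-20})$. In all other cases, \eqref{eq:classes} and $\nu\le L$ bound it by $O(L^2Q^*)$. Average over $r'$, using \eqref{eq:classes} and \eqref{eq:compat}. We obtain
\[
\Sigma_1\lesssim L^{-20}+L^2\bigl(\Prob(Q^*>1)+R^{-1}\E Q^*\bigr).
\]
Since $Q^*\le\prod_{i\in I}\gcd(Q_i,Q')$, Lemma~\ref{lem:moduli} gives $\Prob(Q^*>1)\ll L^2/w$ and $\E Q^*\le R^{o(1)}$. Hence $\Sigma_1\ll L^{-10}$.
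\end{proof}

\begin{lemma}\label{lem:upper}
For each $j$, we have $\bigl\langle\prod_{i\ne j}G_i^2\bigr\rangle\lesssim1$.
\end{lemma}

\begin{proof}
We have $G_i\lesssim\bar\alpha_i$, where $\bar\alpha_i=\E_\by\alpha_i(r_iT_i/d_\by)$ does not depend on $N$. The $\bar\alpha_i$ are independent, and $\E\bar\alpha_i^2\lesssim1$ by Lemma~\ref{lem:pairs} and \eqref{eq:coincide}.

For fixed $Q_1,\dots,Q_k$, the sum over $N$ in \eqref{eq:bracket} is empty unless the $Q_i$ are pairwise coprime. In that case $h_0(N)$ is confined to one reduced class modulo $Q=\prod_iQ_i=x^{o(1)}$. Since $Q$ is $w$-rough, $\varphi(Q)\asymp Q$. The Brun--Titchmarsh inequality shows that this sum, with $\Phi=1$, is $O(1)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $h_0,\dots,h_k$, $f_1,\dots,f_k$ and $g_1,\dots,g_k$ be linear polynomials with integer coefficients and positive leading coefficients that satisfy \eqref{eq:nondeg}. Suppose that, for every prime $\ell$, the system \eqref{eq:system} has a solution with $N\in\mathbb Z_\ell$, with all $p_i,q_j\in\mathbb Z_\ell^\times$, and with all $h_j(N)\ne0$. Then there are $x^{1-o(1)}$ positive integers $N\le x$ for which \eqref{eq:system} has a solution in primes with $\log x<p_j<q_j$ for $1\le j\le k$.
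\end{theorem}

\begin{proof}
Let $\mathcal L$ consist of the primes up to $k+2$, the primes dividing a leading coefficient of one of the polynomials, and the primes dividing some $f_j(0)$. Choose a local solution at each $\ell\in\mathcal L$. Let $c_j$ be the product of powers of primes in $\mathcal L$ that has the same $\ell$-adic valuation as the local value of $f_j(p_j)$, for each $\ell\in\mathcal L$.

The equations determine $q_j$ as a continuous function of $(N,p_j)$ near each local solution, because $f_j(p_j)\ne0$ there. So we can choose a fixed integer $W$, whose prime divisors are exactly the primes in $\mathcal L$, and integers $N^*$ and $p_j^*$ with the following properties. The $p_j^*$ are coprime to $W$, and whenever $N\equiv N^*$ and $p_j\equiv p_j^*\pmod W$:
\begin{enumerate}
\item[(a)] $h_0(N)$ is coprime to $W$, and $f_j(p_j)/c_j$ is an integer coprime to $W$;
\item[(b)] the rational number $n_j$ defined by $h_j(N)=f_j(p_j)g_j(n_j)$ is a unit at every $\ell\in\mathcal L$.
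\end{enumerate}

We first prove that
\begin{equation}\label{eq:lower}
\langle G_1\cdots G_k\rangle\gg1 .
\end{equation}
It suffices to prove the corresponding bound for any fixed choice of one selection in each $G_j$. Let $d_j$ be the selected divisor of $T_j$, and put $e_j=T_j/d_j$. Let $\alpha_j^*\le\alpha_j$ count only primes congruent to $p_j^*$ modulo $W$. Put $P_1=\exp(L^{1/8})$ and $P_2=\exp(L^{9/20})$.

With probability $1-o(1)$, the integer $e_j$ is coprime to $\ff(P_1)$. Fix such an $e_j$, and define $Y$ by $f_j(Y)=c_jRe_j$. Consider the primes $p\in(Y,2Y]$ such that
\[
p\equiv p_j^*\pmod W,\qquad e_j\mid f_j(p),\qquad\ell\nmid f_j(p)\ \text{ for all }\ell\le w,\ \ell\nmid W.
\]
The first two conditions define a reduced class modulo $We_j$. By (a), each such prime gives a $w$-rough integer $r=f_j(p)/(c_je_j)$ in $(R,3R]$. By Lemma~\ref{lem:primes}, with $P=P_1$ and $\kappa=1$, these primes have total weight $\gg R/\log w$. Hence $\E\alpha_j^*(r_je_j)\gg1$, and by independence
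\begin{equation}\label{eq:alphamass}
\E\prod_{j=1}^k\alpha_j^*(r_je_j)\gg1 .
\end{equation}
By Lemma~\ref{lem:moduli}, restricting to $Q_1,\dots,Q_k$ that are pairwise coprime and coprime to $\ff(P_2)$ changes the left side by $O(L^{k+2}/w)=o(1)$.

Fix an outcome that satisfies this restriction and contributes to \eqref{eq:alphamass}. Write $c_jr_je_j=f_j(p_j)$ and $Q=\prod_jQ_j$. The conditions
\[
N\equiv N^*\pmod W,\qquad Q_j\mid h_j(N)\quad(1\le j\le k)
\]
say exactly that $h_0(N)$ lies in one class modulo $a_0WQ$. This class is reduced, by (a) and \eqref{eq:nondeg}. For such $N$ in the range of \eqref{eq:bracket}, the number $n_j$ in (b) is integral at every prime. It is therefore a positive integer coprime to $W$. Moreover $c_jQ_j\mid h_j(N)$ and $d_jt_j=g_j(n_j)$.

For $\ell\le w$ with $\ell\nmid W$, we have $\ell\mid n_j$ precisely when $h_j(N)\equiv f_j(p_j)g_j(0)\pmod\ell$. This excludes one class of $h_0(N)$ modulo $\ell$ for each $j$. Apply Lemma~\ref{lem:primes} with $P=P_2$, with $\kappa=k$, and with $a_0W$ in place of $W$. There are $\gg L$ disjoint intervals $(Y,2Y]$ in the range of $h_0(N)$. Summing over them gives
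\[
\sum_{x^{1-\varepsilon}<N\le x}\frac{\Lambda'(h_0(N))}{NL}\prod_{j=1}^kQ_j\ind_{c_jQ_j\mid h_j(N)}\,\beta_j^\sharp(d_jt_j)
\gg L\cdot\frac{Q(\log w)^k}{L}\cdot\frac1{Q(\log w)^k}=1 .
\]
Together with \eqref{eq:alphamass}, this proves \eqref{eq:lower}.

Let $\mathcal S$ be the set of integers $N$ counted in the theorem. If a term of \eqref{eq:bracket} has nonzero weight and $N\notin\mathcal S$, then $F_j=0$ for some $j$, and so $G_j=|D_j|$. By the Cauchy--Schwarz inequality and Lemmas~\ref{lem:joint} and~\ref{lem:upper},
\[
\langle\ind_{N\notin\mathcal S}\,G_1\cdots G_k\rangle\le\sum_{j=1}^k\langle D_j^2\rangle^{1/2}\Bigl\langle\prod_{i\ne j}G_i^2\Bigr\rangle^{1/2}\lesssim L^{-\delta/2}.
\]
Comparison with \eqref{eq:lower} gives $\langle\ind_{N\in\mathcal S}\,G_1\cdots G_k\rangle\gg1$. A single $N$ contributes at most $x^{-1+\varepsilon+o(1)}$, so $|\mathcal S|\ge x^{1-\varepsilon-o(1)}$. Since $\varepsilon$ is arbitrary, the theorem follows.
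\end{proof}

\begin{theorem}\label{thm:runs}
Let $S$ be either $s$ or $s_\varphi$. For every fixed $k\ge1$, there are $x^{1-o(1)}$ positive integers $N\le x$ such that $N+1,\dots,N+k$ are all values of $S$. In particular, the gaps between consecutive untouchable numbers are unbounded, and so are the gaps between consecutive noncototients.
\end{theorem}

\begin{proof}
Let $m\ge2$ and $U=S(m)\ge1$. If $S=s$, put $V=\sigma(m)$ and $\theta=1$. If $S=s_\varphi$, put $V=\varphi(m)$ and $\theta=-1$. In both cases $V=m+\theta U$. Define the polynomial
\[
\Psi_m(p,q)=(Uq+V)p+V(q+\theta).
\]
Then $S(mpq)=\Psi_m(p,q)$ for distinct primes $p,q\nmid m$, and identically
\begin{equation}\label{eq:factor}
U\Psi_m(p,q)+mV=(Up+V)(Uq+V).
\end{equation}

Let $M=((k+2)!)^2$. For $1\le j\le k$, take $m_j=j\varpi_j$, where $\varpi_j>M$ is a prime with $\varpi_j\equiv-\theta\pmod M$. Let $U_j$ and $V_j$ be the corresponding values of $U$ and $V$. Then $V_j$ equals $\sigma(j)(\varpi_j+1)$ or $\varphi(j)(\varpi_j-1)$, so $M\mid V_j$ and $\varpi_j\nmid V_j$. Put
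\[
h_0(X)=X+1,\quad h_j(X)=U_j(X+j)+m_jV_j,\quad f_j(X)=g_j(X)=U_jX+V_j .
\]
The root of $h_j$ is $-j-m_jV_j/U_j$, which is less than $-1$. We have $m_jV_j/U_j\ge V_j$ if $S=s_\varphi$, and $m_jV_j/U_j\ge m_j$ if $S=s$. So the root tends to $-\infty$ as $\varpi_j\to\infty$. By Dirichlet's theorem we can choose the $\varpi_j$ successively so that the roots are distinct. Then \eqref{eq:nondeg} holds.

By \eqref{eq:factor}, the $j$th equation of \eqref{eq:system} is equivalent to $N+j=\Psi_{m_j}(p_j,q_j)$. We solve the system in $\mathbb Z_\ell$ with $N=0$, noting that $h_0(0)=1$ and $h_j(0)>0$. For each $j$ we need a unit $q$ such that
\[
p=\frac{j-V_j(q+\theta)}{U_jq+V_j}
\]
is also a unit.

If $\ell\le k+2$, then $j$ and $m_j$ have the same $\ell$-adic valuation, and $V_j$ has larger valuation. So $U_j$ has the same valuation as $j$. The numerator and denominator then have equal valuations, and $q=1$ works.

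If $\ell>k+2$, then $\ell\ge5$ and $\ell\nmid j$. Also $\ell$ cannot divide both $U_j$ and $V_j$, since it would then divide $m_j$ and equal $\varpi_j$. Thus the numerator and denominator are nonzero polynomials in $q$ modulo $\ell$, each of degree at most $1$. They exclude at most two of the $\ell-1\ge4$ nonzero classes, so a suitable $q$ exists.

Theorem~\ref{thm:main} now gives $x^{1-o(1)}$ integers $N\le x$ for which the system has a solution with $\log x<p_j<q_j$. For large $x$ these primes do not divide $m_j$, and hence $N+j=S(m_jp_jq_j)$ for $1\le j\le k$.
\end{proof}

\begin{theorem}\label{thm:totients}
For every positive even integer $d$, there are $x^{1-o(1)}$ integers $N\le x$ such that both $N$ and $N+d$ are values of $\varphi$. In particular, $\varphi(a)-\varphi(b)=d$ has infinitely many solutions.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main}, with $k=1$, to the system
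\[
N+d+1=p_0,\qquad N=(p-1)(q-1).
\]
Condition \eqref{eq:nondeg} holds, and local solutions are as follows.
\begin{itemize}
\item For $\ell=2$, take $p=q=3$. Then $p_0=d+5$ is odd.
\item For $\ell=3$, the choices $p=q=2$ and $p=q=4$ give $p_0=d+2$ and $p_0=d+10$. At least one of these is a unit.
\item For $\ell\ge5$, take $p=2$ and $q\not\equiv0,1,-d\pmod\ell$. Then $p_0=q+d$ is a unit.
\end{itemize}
In each case $N\ne0$. For a solution in primes with $p<q$, we have $N=\varphi(pq)$ and $N+d=\varphi(p_0)$.
\end{proof}

\section{Conclusion}
Theorem~\ref{thm:runs} answers Guy's question in its qualitative form: no constant bounds the gaps between untouchable numbers. It does not give a rate of growth. The polynomials in the proof depend on $k$, while Theorem H is stated for a fixed polynomial and has ineffective constants. Determining the order of the largest gap below $x$ remains open.

The runs that we construct lie in a sparse set, because each $h_j(N)$ is required to have a very large number of small prime factors. The random model of Pollack and Pomerance \cite{PP} suggests a stronger statement. Does the set of $N$ with $N+1,\dots,N+k\in s(\mathbb N)$ have positive lower density for every $k$?

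\subsection*{AI disclosure}
This paper was written by an AI system. It has not been refereed or formally verified. Theorem H is quoted from a preprint and is not reproved here, and all three theorems depend on it.

\end{document}
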